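\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Ch}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Mather's $\beta$-function under a lower curvature bound]{Isoperimetric inequalities for Mather's $\beta$-function under a lower curvature bound}
\author{Claude}
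\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranzini, Bialy and Sorrentino showed that the disk maximizes Mather's $\beta$-function among Euclidean Birkhoff tables of given perimeter, and is the only maximizer outside a countable set of rotation numbers. We extend this to a sharp comparison theorem for convex tables on any surface of curvature $K\ge\kappa$, where $\kappa\le0$, and we determine all cases of equality. For $\kappa<0$ there are no exceptional rotation numbers: the perimeter and any one value of $\beta$ recognize the hyperbolic disk, metric included. For $\kappa=0$ we prove Gutkin's conjecture on the equations $\tan nx=n\tan x$, and deduce that each exceptional rotation number below $1/2$ carries exactly a one-parameter family of extremal shapes. For $\kappa>0$ both the inequality and the rigidity fail at every rotation number.
\end{abstract}

\maketitle

\section{Introduction}

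In a \emph{Birkhoff billiard}, a particle follows geodesics inside a convex table $\Omega$ and is reflected at the boundary. The largest average length of a chord along trajectories of rotation number $\rho$ is $-\beta_\Omega(\rho)$, where $\beta_\Omega$ is \emph{Mather's $\beta$-function}. For $\rho=p/q$, the number $-q\beta_\Omega(\rho)$ is the largest perimeter of an inscribed $q$-gon that winds $p$ times. A basic inverse problem asks how much of this function is needed to recognize a table.

For strongly convex $C^2$ tables in the Euclidean plane, Baranzini, Bialy and Sorrentino \cite[Theorem 4.1]{BBS} proved that
\begin{equation}\label{eq:BBS}
\beta_\Omega(\rho)\le-\frac{|\partial\Omega|}{\pi}\sin\pi\rho,\qquad 0\le\rho\le\tfrac12 .
\end{equation}
They also proved that equality at one $\rho\in(0,\frac12)$ forces $\Omega$ to be a disk, unless $\rho$ lies in one of the sets
\[
\G_n:=\big\{\rho\in(0,\tfrac12):\ \tan n\pi\rho=n\tan\pi\rho\big\},\qquad n\ge2,
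\]
whose union is dense. Their proof uses the linearity of the action in the support function, which is special to flat geometry.

We show that flatness can be replaced by a lower bound on the curvature, so that the metric becomes one of the unknowns.

\medskip
\noindent\emph{If a convex table has Gaussian curvature $K\ge\kappa$, with $\kappa\le0$, then its $\beta$-function is at most that of the disk of constant curvature $\kappa$ with the same perimeter. If $\kappa<0$, equality at any one $\rho\in(0,\frac12]$ forces the table to be isometric to this disk.} (\textbf{Theorem \ref{thm:main}}.)
\medskip

If $\kappa=0$, equality forces the table to be flat, and the exceptional rotation numbers appear. The size of the family of extremal tables then depends on how many of the sets $\G_n$ contain $\rho$. Gutkin conjectured that at most one does. We prove this, and we add an explicit remainder to \eqref{eq:BBS}.

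\medskip
\noindent\emph{The sets $\G_n$ are pairwise disjoint. For $\rho\in\G_n$, the extremal tables are those with support function $a+b\cos n\theta$. Each of them is determined, among all tables with $K\ge0$, by its perimeter and two values of $\beta$.} (\textbf{Theorem \ref{thm:flat}} and \textbf{Corollary \ref{cor:two}}.)
\medskip

The restriction $\kappa\le0$ cannot be removed for any rotation number.

\medskip
\noindent\emph{For each $\rho\in(0,\frac12]$, some spherical tables violate the corresponding inequality, and some non-circular ones attain equality. The inequality holds for all sufficiently small spherical tables if and only if $\rho$ is a fraction with odd denominator.} (\textbf{Theorem \ref{thm:sphere}}.)

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & \textbf{The inequality holds} & \textbf{Equality characterizes the disk}\\ \hline
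$\kappa<0$ & for all $\rho$ & for all $\rho$\\ \hline
$\kappa=0$ & for all $\rho$ & for $\rho\notin\{\frac12\}\cup\bigcup_n\G_n$\\ \hline
$\kappa>0$ & for no $\rho$ & for no $\rho$\\ \hline
\end{tabular}
\medskip
\caption{Tables with $K\ge\kappa$, and $\rho\in(0,\frac12]$.}
\end{table}

The main step is the hyperbolic plane. There we show that the ratio $\sinh(-\beta_\Omega(\rho)/2)/|\partial\Omega|$ does not increase along the inverse curvature flow. We bound its limit by an inequality for circle diffeomorphisms, which also proves a conjecture of Tabachnikov \cite[Conjecture 3]{Tab}.

\subsection{Comparison with previous literature}
For $\rho=1/q$, inequality \eqref{eq:BBS} is due to Schneider \cite{Sch}, and its equality case was completed in \cite{FP}. For $\rho=\frac12$ it is the classical Rosenthal--Sz\'asz inequality between perimeter and diameter, which has also been studied in constant curvature \cite{HM}. Following \cite{BBS}, Fierobe \cite{Fie} proved that two values of $\beta$ distinguish an ellipse from all other ellipses, and studied local maximizers of $\beta(\rho)$ among Euclidean tables. Results on the Birkhoff conjecture, including the solution near the boundary announced in \cite{OAI}, require infinitely many rotation numbers.

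In the hyperbolic plane and the hemisphere, Bialy \cite{BialyHopf} characterized disks by a condition on the whole phase space, and the analogues of Gutkin's tables were studied in \cite{ASTW}. Gutkin's conjecture comes from \cite{Gut} and is recorded as open in \cite{BialySph}. Our proof of it uses Cyr's theorem \cite{Cyr} that \emph{no $\G_n$ contains a rational number}. Tabachnikov proved the local version of his conjecture in \cite{Tab}.

Several of our tools are borrowed. Averaging over configurations equispaced in the normal angle is the method of \cite{BBS}. Combining an inverse curvature flow with a sharp inequality at infinity is the strategy of Brendle, Hung and Wang \cite{BHW}. Two-point estimates for chords along curvature flows go back to Huisken and to Andrews and Bryan; see \cite{Kro} for the planar inverse curvature flow. Our second variation argument is related to the use of the mirror equation in \cite{BialyHopf}. Finally, Proposition \ref{prop:dev} uses Alexandrov's development of a curve and is a counterpart of Reshetnyak's majorization theorem (see \cite{AKP} for both). It may be known to specialists, and we include a proof.

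\subsection{Organization of the article}
\begin{itemize}
\item Section \ref{sec:AM} describes $\beta$ in terms of measures on the space of chords.
\item Section \ref{sec:tables} introduces the tables and the extremal examples.
\item Section \ref{sec:main} states the main results and proves them, in turn, in the Euclidean plane, in the hyperbolic plane and in variable curvature.
\item Section \ref{sec:sphere} treats the sphere and lists some open questions.
\end{itemize}

\section{Aubry--Mather theory on the space of chords}\label{sec:AM}

We use closed measures, in the spirit of Ma\~n\'e \cite{Mane}, because they require no smoothness. Let
\[
\Ch:=\{(x,y)\in\R^2:\ x\le y\le x+1\}/\Z(1,1).
\]
For $\rho\in[0,1]$, let $\M_\rho$ be the set of probability measures $\mu$ on $\Ch$ whose two marginals on $\R/\Z$ coincide and which satisfy $\int(y-x)\,d\mu=\rho$. This set is convex and weakly compact. It is preserved when one orientation-preserving circle homeomorphism is applied to both coordinates. If $\psi:\R\to\R$ is non-decreasing and $\psi(t+1)=\psi(t)+1$, then $\M_\rho$ contains the image $\mu_\psi$ of Lebesgue measure on $[0,1]$ under $t\mapsto(\psi(t),\psi(t+\rho))$.

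\begin{definition}\label{def:beta}
For a continuous function $D$ on $\Ch$, put
\[
\ell(\rho):=\max_{\mu\in\M_\rho}\int D\,d\mu,\qquad \beta(\rho):=-\ell(\rho).
\]
A measure attaining the maximum is called \emph{maximizing}.
\end{definition}

The function $\ell$ is concave in $\rho$, and depends continuously on $D$ in the uniform norm. We need the following form of Aubry's crossing lemma (compare \cite{MF}).

\begin{lemma}\label{lem:monotone}
Assume that
\begin{equation}\label{eq:twist}
D(x,y')+D(x',y)>D(x,y)+D(x',y')
\end{equation}
whenever $x<x'\le y'<y\le x+1$. Then every maximizing measure has the form $\mu_\psi$. Moreover, $q\,\ell(p/q)$ is the maximum of $\sum_{i=0}^{q-1}D(x_i,x_{i+1})$ over all sequences with $x_i\le x_{i+1}\le x_i+1$ and $x_q=x_0+p$.
\end{lemma}

\begin{proof}
Lift a maximizing measure to $\R^2$. Suppose that its support contains $(x,y)$ and $(x',y')$ with $x<x'$ and $y'<y$. Take equal small masses near these points and exchange their second coordinates. This preserves the marginals and $\rho$, and increases the integral by \eqref{eq:twist}, which is impossible.

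The support is therefore totally ordered. Hence the lifted measure is the image of Lebesgue measure under a pair $(\psi,\psi_1)$ of non-decreasing maps commuting with $t\mapsto t+1$. Since the marginals agree, $\psi_1(t)=\psi(t+c)$ almost everywhere for some $c$, and $c=\int_0^1(\psi_1-\psi)=\rho$.

For $\rho=p/q$, the number $q\int D\,d\mu_\psi$ is an average of sums of the stated kind. Conversely, each such sequence defines an element of $\M_{p/q}$.
\end{proof}

\section{Billiard tables on surfaces}\label{sec:tables}

Let $M_\kappa$ be the complete simply connected surface of constant curvature $\kappa$. Let $\sn_\kappa$ solve $y''+\kappa y=0$, $y(0)=0$, $y'(0)=1$.

\begin{definition}
A \emph{table of curvature $\ge\kappa$} is one of the following.
\begin{itemize}
\item A \emph{convex body} in $M_\kappa$: a compact convex set with non-empty interior, lying in an open hemisphere if $\kappa>0$. No smoothness is assumed.
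\item A \emph{Riemannian table}: a closed topological disk in a smooth Riemannian surface, on which $K\ge\kappa$, and whose boundary is $C^2$ with positive geodesic curvature.
\end{itemize}
A convex body is \emph{regular} if its boundary is $C^\infty$ with geodesic curvature $k>0$.
\end{definition}

Let $d$ be the intrinsic distance of a table $\Omega$, let $L=|\partial\Omega|$, and let $\gamma:\R/\Z\to\partial\Omega$ be a positively oriented homeomorphism. We define $\ell_\Omega$ and $\beta_\Omega$ by taking $D(x,y)=d(\gamma(x),\gamma(y))$ in Definition \ref{def:beta}. They do not depend on $\gamma$, and we freely use parameters with other periods. On convex bodies, $L$ and $\ell_\Omega(\rho)$ are continuous in the Hausdorff metric; for $\ell_\Omega$, use radial parametrizations. Throughout, $\delta:=\pi\rho$.

\subsection{Riemannian tables}\label{sec:facts}
We recall three standard facts.
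\begin{itemize}
\item[(F1)] Shortest paths are geodesics. They meet $\partial\Omega$ only at their endpoints, and transversally.
\item[(F2)] Since geodesics do not branch, shortest paths from a boundary point to different boundary points meet only at their origin. They therefore leave it in the order of their endpoints.
\item[(F3)] (Toponogov's theorem \cite{AKP}; we use it for $\kappa\le0$.) In a triangle of shortest paths, the angles and the distances between points on the sides are at least as large as in the triangle of $M_\kappa$ with the same side lengths.
\end{itemize}
The diagonals of an inscribed quadrilateral cross, so (F1) gives \eqref{eq:twist}. By Lemma \ref{lem:monotone}, $q\,\ell_\Omega(p/q)$ is the maximal perimeter of inscribed $q$-gons winding $p$ times. By approximation this also holds for convex bodies. Since $\beta_\Omega$ is continuous in $\rho$, it is Mather's function whenever the billiard map is a twist map generated by $-D$. This includes all tables considered in \cite{BBS}.

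\subsection{Tables of constant curvature}
Let $\Omega\subset M_\kappa$ be regular and parametrized by arclength. Let $\alpha_0,\alpha_1$ be the angles between the chord $(s_0,s_1)$ and the arc from $s_0$ to $s_1$, and put $k_i=k(s_i)$. Subscripts on $D$ denote derivatives in $s_0,s_1$. The function $D$ is smooth up to the boundary of $\Ch$, and
\begin{equation}\label{eq:first}
D_0=-\cos\alpha_0,\qquad D_1=\cos\alpha_1 .
\end{equation}
If the boundary moves with outer normal speed $v$, then $D$ changes at the rate $v(s_0)\sin\alpha_0+v(s_1)\sin\alpha_1$, and $L$ at the rate $\int kv\,ds$. In $\Hy=M_{-1}$ the second variation formula gives
\begin{equation}\label{eq:second}
D_{ii}=\sin^2\alpha_i\coth D-k_i\sin\alpha_i,\qquad
D_{01}=\frac{\sin\alpha_0\sin\alpha_1}{\sinh D}.
\end{equation}

\begin{example}\label{ex:disk}
In a disk of radius $R$ in $M_\kappa$, a chord with central angle $2\eta$ satisfies $\sn_\kappa(D/2)=\sn_\kappa R\,\sin\eta$, and $D$ is concave in $\eta\in[0,\pi]$. As $L=2\pi\sn_\kappa R$, Jensen's inequality gives
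\[
\sn_\kappa\big(\ell(\rho)/2\big)=\frac{L}{2\pi}\sin\pi\rho .
\]
\end{example}

\begin{example}
For $n\ge2$, $a>0$ and $|b|\le a/(n^2-1)$, let $G_n(a,b)\subset\R^2$ be the body with support function $a+b\cos n\theta$, as in \cite{Gut}. Its radius of curvature has at most finitely many zeros, so it has no corners.
\end{example}

\section{Rigidity of Mather's $\beta$-function under a curvature bound}\label{sec:main}

\subsection{Main results}

\begin{theorem}[\textbf{Comparison and rigidity}]\label{thm:main}
Let $\kappa\le0$, let $\Omega$ be a table of curvature $\ge\kappa$, and let $\mathcal D\subset M_\kappa$ be a disk with the same perimeter. Let $\rho\in(0,\frac12]$.
\begin{itemize}
\item[\textbf{(i)}] We have $\beta_\Omega(\rho)\le\beta_{\mathcal D}(\rho)$. Equivalently,
\begin{equation}\label{eq:main}
\sn_\kappa\Big(\frac{\ell_\Omega(\rho)}2\Big)\ge\frac{|\partial\Omega|}{2\pi}\sin\pi\rho .
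\end{equation}
\item[\textbf{(ii)}] For $\kappa<0$, equality holds if and only if $\Omega$ is isometric to $\mathcal D$.
\item[\textbf{(iii)}] For $\kappa=0$, equality holds if and only if $\Omega$ is isometric to
\begin{itemize}
\item a planar body of constant width, when $\rho=\frac12$;
\item one of the bodies $G_n(a,b)$, when $\rho\in\G_n$;
\item the disk $\mathcal D$, for every other $\rho$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Euclidean tables}]\label{thm:flat}\leavevmode
\begin{itemize}
\item[\textbf{(i)}] Let $\Omega\subset\R^2$ be a convex body with support function $h=\sum_{n\in\Z} c_ne^{in\theta}$, and let $\rho\in(0,\frac12]$. Put $\chi_n:=n\cos n\delta\sin\delta-\sin n\delta\cos\delta$. Then
\begin{equation}\label{eq:remainder}
\beta_\Omega(\rho)\le-\frac{L}{\pi}\sin\pi\rho-\frac4L\sum_{|n|\ge2}\chi_n^2\,|c_n|^2 .
\end{equation}
Equality holds in \eqref{eq:BBS} if and only if the sum vanishes.
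\item[\textbf{(ii)}] \emph{(Gutkin's conjecture.)} The sets $\G_n$, $n\ge2$, are pairwise disjoint.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:stability}
For $\rho<\frac12$ and $n\ge2$, we have $\chi_{\pm n}=0$ exactly when $\rho\in\G_n$. If $\rho<\frac12$ is rational, Cyr's theorem and the periodicity of $\cos n\delta$ give $\inf_{|n|\ge2}|\chi_n|>0$. So the defect in \eqref{eq:BBS} controls the squared $L^2$-distance from $h$ to the support function of a disk. If the denominator is odd, then $\cos n\delta$ never vanishes, so $|\chi_n|\ge c(\rho)|n|$ for $|n|\ge2$, and the defect controls the squared $H^1$-distance.
\end{remark}

\begin{corollary}\label{cor:two}
Let $\rho\in\G_n$ and $\sigma\in(0,\frac12)\setminus\G_n$; for instance, $\sigma=\frac13$. A table of curvature $\ge0$ with the same perimeter as $G_n(a,b)$, and the same values $\beta(\rho)$ and $\beta(\sigma)$, is isometric to $G_n(a,b)$.
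\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} at $\rho$, the table is some $G_n(a,b')$. The boundary point of $G_n(a,b)$ with normal angle $\theta$ is affine in $b$, so $b\mapsto\ell_{G_n(a,b)}(\sigma)$ is convex. This function is even, because $G_n(a,\pm b)$ are congruent. By Theorem \ref{thm:main} at $\sigma$, its only minimum is at $b=0$. It is thus strictly increasing in $|b|$, and $|b'|=|b|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat} (Euclidean tables)}

\begin{proof}[Proof of (i)]
For all but countably many $\theta$, the boundary point with outer normal $e^{i\theta}$ is $\gamma(\theta)=(h+ih')e^{i\theta}$. Consider the \emph{test chords} from $\gamma(\theta-\delta)$ to $\gamma(\theta+\delta)$. With $\theta$ uniformly distributed, they define a measure $\mu_\psi\in\M_\rho$. Writing $h_\pm=h(\theta\pm\delta)$, we have $\gamma(\theta+\delta)-\gamma(\theta-\delta)=(iX-Y)e^{i\theta}$, where
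\begin{align*}
X&=(h_++h_-)\sin\delta+(h_+'-h_-')\cos\delta,\\
Y&=(h_+'+h_-')\sin\delta-(h_+-h_-)\cos\delta=2i\sum_n\chi_nc_ne^{in\theta}.
\end{align*}
The mean of $X$ is $2c_0\sin\delta=\frac L\pi\sin\delta$. The length $D=\sqrt{X^2+Y^2}$ of the chord is at most $L/2$, so
\[
Y^2=(D-X)(D+X)\le L(D-X).
\]
Taking means, and using Parseval's identity and $\chi_0=\chi_{\pm1}=0$, gives \eqref{eq:remainder}.

It remains to show that $Y\equiv0$ implies equality in \eqref{eq:BBS}. The condition is preserved by mollifying $h$ and adding a positive constant, so we may assume that $\Omega$ is regular. Each test chord then has $\alpha_0=\alpha_1=\delta$ and $D=X$. By \eqref{eq:first}, the function $H=D(s_0,s_1)-(s_1-s_0)\cos\delta$ is critical, hence constant, along the test chords. Its $s_1$-derivative is $\cos\alpha_1-\cos\delta$. This is positive if the normal turns by less than $2\delta$ from $s_0$ to $s_1$, and negative if it turns by more. So $H$ is maximal on the test chords. Since $\int(s_1-s_0)\,d\mu=\rho L$ for every $\mu\in\M_\rho$, the test measure is maximizing.
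\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that $\rho\in\G_m\cap\G_n$ with $m<n$. Put $z=e^{2i\delta}$ and $r_j=\frac{j-1}{j+1}$. We have
\[
4ie^{i(j+1)\delta}\chi_j=P_j(z),\qquad P_j(z):=(j-1)(z^{j+1}-1)-(j+1)(z^j-z).
\]
As a function of $\delta$, $\chi_j=\sin^2\delta\,(\sin j\delta/\sin\delta)'$. It vanishes to third order at $0$, and by Rolle's theorem it has $j-2$ zeros in $(0,\pi)$. This accounts for all $j+1$ roots of $P_j$, which therefore lie on the unit circle.

Let $P\in\Z[x]$ be the primitive minimal polynomial of $z$, with degree $e$ and leading coefficient $a>0$. It divides $P_m(x)/(x-1)^3$, so $e\le m-2$ and $a\le m-1$. Since $z$ is not real, $m\ge4$.

By Cyr's theorem, $1/z=\bar z$ is not a root of unity. All its conjugates have modulus one, so by Kronecker's theorem it is not an algebraic integer. Hence there are a prime $p$ and a valuation $v$ on $\Q(z)$ with $v(p)=1$ and $v(z)>0$. For $j\in\{m,n\}$, the equation $P_j(z)=0$ gives
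\[
r_j=\frac{z-z^j}{1-z^{j+1}},\qquad r_j-z=\frac{z^j(z^2-1)}{1-z^{j+1}}.
\]
The first identity shows that $v(z)=v(r_j)$ is an integer, so $v(z)\ge1$. The second shows that
\begin{equation}\label{eq:val}
v(r_j-z)=j\,v(z),\qquad j\in\{m,n\}.
\end{equation}

We use \eqref{eq:val} twice. First, $v(r_n-r_m)=m\,v(z)\ge m$. Since $r_n-r_m=\frac{2(n-m)}{(m+1)(n+1)}$, the number $p^m$ divides $2(n-m)$, and
\begin{equation}\label{eq:lower}
n\ge2^{m-1}+m .
\end{equation}
Second, consider the non-zero integer $N=(n+1)^eP(r_n)$. In the valuation ring, $r_n-z$ divides $P(r_n)-P(z)=P(r_n)$. Thus $p^n$ divides $N$. On the other hand, $|N|=a\prod_i|(n-1)-(n+1)z_i|$, where the $z_i$ are the roots of $P$. Therefore
\begin{equation}\label{eq:upper}
2^n\le(m-1)(2n)^{m-2}.
\end{equation}

For $m=4$, \eqref{eq:lower} and \eqref{eq:upper} say that $n\ge12$ and $2^n\le12n^2$. For $m=5$, they say that $n\ge21$ and $2^n\le32n^3$. For $m\ge6$, \eqref{eq:lower} gives $n\ge38$ and $m-1\le\log_2n$, and then \eqref{eq:upper} gives $n\le\log_2n\cdot\log_2(2n)$. All three cases are impossible.
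\end{proof}

Theorem \ref{thm:main} for convex bodies in $\R^2$ follows. Indeed, $c_{\pm1}$ can be removed by a translation. If $\rho<\frac12$, at most one pair $\pm n$ with $n\ge2$ has $\chi_n=0$. If $\rho=\frac12$, the sum in \eqref{eq:remainder} vanishes exactly when $c_n=0$ for all even $n\ne0$, that is, when $\Omega$ has constant width.

\subsection{Proof of Theorem \ref{thm:main} in the hyperbolic plane}
By scaling we take $\kappa=-1$. For smooth hypersurfaces, inverse curvature flows in hyperbolic space are studied in \cite{Ger}. We need the flow of curves, starting from an arbitrary convex body.

\begin{lemma}\label{lem:flow}
For every convex body $\Omega\subset\Hy$ there is a smooth family $(\Omega_t)_{t>0}$ of regular bodies, moving with outer normal speed $1/k$, such that $\Omega_t\to\Omega$ as $t\to0$. Its perimeter is $L(t)=e^t|\partial\Omega|$.
\end{lemma}

\begin{proof}
Use the Klein model, with the origin inside $\Omega$, and let $h(\theta,t)$ be the Euclidean support function. The hyperbolic radius of curvature and normal speed are
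\[
\frac1k=(h+h'')\Big(\frac{1-h^2}{1-h^2-h'^2}\Big)^{3/2},\qquad
v=\frac{h_t}{\sqrt{(1-h^2)(1-h^2-h'^2)}} .
\]
So the flow is the quasilinear equation
\begin{equation}\label{eq:pde}
h_t=A(h,h')\,(h''+h),\qquad A=\frac{(1-h^2)^2}{1-h^2-h'^2}.
\end{equation}

Suppose first that $\Omega$ is regular. A smooth solution exists for a short time. The function $h_t$ solves a linear parabolic equation and so stays positive; hence the bodies stay regular and expand. Also $L'=\int k\cdot k^{-1}ds=L$. By comparison, $\Omega_t$ lies in the centered disk of radius $R(t)$, where $\sinh R(t)=e^t\sinh R(0)$. Thus $h^2+h'^2\le\tanh^2R(t)$, and \eqref{eq:pde} is uniformly parabolic on bounded time intervals.

The bounded function $h'$ solves the divergence form equation $(h')_t=(Ah''+Ah)'$. The interior H\"older estimate for such equations, followed by the Schauder estimates \cite[Chapters III and IV]{LSU}, bounds each derivative of $h$ on $[t_1,t_2]\subset(0,\infty)$ in terms of $t_1$, $t_2$ and $R(0)$ only. In particular, the solution exists for all time.

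In general, approximate $\Omega$ by regular bodies. By these bounds, a subsequence of the flows converges smoothly for $t>0$. The limit satisfies $h_t\ge0$, $\Omega_t\supset\Omega$ and $L(t)=e^t|\partial\Omega|$. At no time does $h_t$ vanish identically, so $h_t>0$ by the strong maximum principle. As $t\to0$, the bodies $\Omega_t$ decrease to a convex body which contains $\Omega$ and has the same perimeter, hence equals $\Omega$.
\end{proof}

Fix $\rho\in(0,\frac12]$ and write $\ell(t)=\ell_{\Omega_t}(\rho)$.

\begin{proposition}[\textbf{Monotonicity}]\label{prop:mono}
The function $F(t)=\sinh(\ell(t)/2)/L(t)$ is non-increasing. If it is constant, then for each $t>0$, on the support of each maximizing measure of $\Omega_t$,
\begin{equation}\label{eq:support}
D=\ell,\qquad \sin\alpha_i=k_i\tanh(\ell/2)\quad(i=0,1).
\end{equation}
\end{proposition}

\begin{proof}
Parametrize the boundaries so that points move along normals. With $w_i=\sin\alpha_i/k_i$, we have $\partial_tD=w_0+w_1$. The function $\ell(t)$ is locally Lipschitz. Let $t$ be a point of differentiability, and let $\mu$ be any maximizing measure at that time. At all other times $\int D\,d\mu\le\ell$, so
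\[
\ell'(t)=\int(w_0+w_1)\,d\mu .
\]

For small $\varepsilon$, the map $s\mapsto s+\varepsilon/k(s)$ is a diffeomorphism of $\partial\Omega_t$, and so acts on $\M_\rho$. Since $\mu$ is maximizing, differentiating twice in $\varepsilon$ gives
\[
\int Q\,d\mu\le0,\qquad Q:=\frac{D_{00}}{k_0^2}+\frac{2D_{01}}{k_0k_1}+\frac{D_{11}}{k_1^2}.
\]
Put $\tau=\tanh(D/2)$, so that $2\coth D=\tau^{-1}+\tau$ and $2/\sinh D=\tau^{-1}-\tau$. By \eqref{eq:second},
\[
Q=\frac{(w_0+w_1)^2}{2\tau}+\frac\tau2(w_0-w_1)^2-(w_0+w_1).
\]
Completing the square, we obtain
\[
w_0+w_1=Q+2\tau-E,\qquad E:=\frac{(w_0+w_1-2\tau)^2}{2\tau}+\frac\tau2(w_0-w_1)^2\ge0 .
\]
On $\partial\Ch$ the functions $w_i$, $Q$ and $\tau$ vanish, and we set $E=0$. Since $\tanh$ is strictly concave on $[0,\infty)$,
\[
\ell'\le2\int\tanh(D/2)\,d\mu-\int E\,d\mu\le2\tanh(\ell/2).
\]
As $L'=L$, this says that $F'\le0$.

If $F$ is constant, then $\ell$ is differentiable everywhere and both inequalities are equalities. Hence $D=\ell$ and $E=0$ on the support of $\mu$, which is \eqref{eq:support}.
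\end{proof}

The next two lemmas bound the limit of $F$ at infinity.

\begin{lemma}\label{lem:liouville}
Let $f:\R\to\R$ be smooth, with $f'>0$ and $f(x+\pi)=f(x)+\pi$. For every $a\in(0,\pi)$,
\[
G(a):=\frac1\pi\int_0^\pi\log\frac{\sin\big(f(x+a)-f(x)\big)}{\sqrt{f'(x)f'(x+a)}}\,dx\ \ge\ \log\sin a .
\]
\end{lemma}

\begin{proof}
Write the integrand as $g(x,x+a)$. Direct differentiation shows that $g(x,y)$ solves Liouville's equation $g_{xy}=e^{-2g}$. The function $(g_{xy}+g_{yy})(x,x+a)$ is the derivative of a periodic function of $x$, so it has mean zero. By Jensen's inequality,
\begin{equation}\label{eq:ode}
G''(a)=-\frac1\pi\int_0^\pi e^{-2g(x,x+a)}dx\le-e^{-2G(a)} .
\end{equation}
Since $g(y,x+\pi)=g(x,y)$, we have $G(\pi-a)=G(a)$. So it suffices to treat $a\le\pi/2$. Moreover $G'(\pi/2)=0$, and $G'>0$ on $(0,\pi/2)$.

Put $u=e^G$ and $m=u(\pi/2)$. By \eqref{eq:ode}, $G'^2-e^{-2G}$ is non-increasing on $(0,\pi/2]$, hence at least $-m^{-2}$ there. This means that $u'\ge\sqrt{1-u^2/m^2}$. Since $u(0+)=0$, integration gives
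\[
m\arcsin\big(u(a)/m\big)\ge a .
\]
At $a=\pi/2$ this yields $m\ge1$. Therefore $u(a)\ge m\sin(a/m)\ge\sin a$.
\end{proof}

\begin{remark}
Let $\Gamma=e^{if}/\sqrt{f'}$, so that $e^{g(x,y)}=\det(\Gamma(x),\Gamma(y))$. The lemma and Jensen's inequality give
\[
\frac1\pi\int_0^\pi\det\big(\Gamma(x),\Gamma(x+a)\big)\,dx\ge\sin a .
\]
Equality at one $a$ forces $m=1$, then $u=\sin$, and then equality in \eqref{eq:ode} for all $a$. In that case $\det(\Gamma(x),\Gamma(y))=\sin(y-x)$, so $\Gamma$ is a central ellipse. This proves \cite[Conjecture 3]{Tab}.
\end{remark}

\begin{lemma}\label{lem:infinity}
A regular body in $\Hy$ with total curvature $T=\int k\,ds$ satisfies
\[
e^{\ell(\rho)/2}\ge\frac{L+T}{2\pi}\sin\pi\rho .
\]
\end{lemma}

\begin{proof}
Use the hyperboloid model, with signature $(-,+,+)$, and let $\nu$ be the outer unit normal of the boundary $\gamma$. The vector $Z=\gamma+\nu$ is null, so
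\[
Z=\lambda\,(1,\cos2f,\sin2f),\qquad\lambda>0 .
\]
The angle $2f$ marks the ideal endpoint of the outer normal ray. These rays foliate the exterior of the body, so $f$ increases by $\pi$ in one turn. From $Z_s=(1+k)\gamma_s$ we get $2\lambda f_s=1+k$. Introduce the parameter $x$, of period $\pi$, with $dx=\frac{\pi}{L+T}(1+k)\,ds$. Then
\[
\lambda=\frac{L+T}{2\pi f'(x)} .
\]
For two boundary points at distance $D$ we have
\[
\lambda_0\lambda_1\sin^2(f_1-f_0)=-\tfrac12\langle Z_0,Z_1\rangle\le e^D .
\]
Indeed, the middle term is Lorentz invariant. In coordinates where the first point is $(1,0,0)$, we have $\lambda_0=1$ and $\lambda_1\le\cosh D+\sinh D$. Hence
\[
\tfrac12D(x,y)\ge\log\frac{L+T}{2\pi}+\log\frac{\sin(f(y)-f(x))}{\sqrt{f'(x)f'(y)}} .
\]
Now average over the chords $(x,x+\pi\rho)$ and apply Lemma \ref{lem:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for convex bodies in $\Hy$]
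\textbf{(i)} By Gauss--Bonnet, $T=2\pi+\operatorname{Area}(\Omega_t)$ along the flow. So $T'=\int k^{-1}ds\ge L^2/T$, by Cauchy--Schwarz. Thus $T^2-L^2$ is non-decreasing, and $\liminf_{t\to\infty}T/L\ge1$. Proposition \ref{prop:mono} and Lemma \ref{lem:infinity} give
\[
\frac{\sinh(\ell_\Omega(\rho)/2)}{|\partial\Omega|}=F(0+)\ge\lim_{t\to\infty}F(t)\ge\liminf_{t\to\infty}\frac{e^{\ell/2}-1}{2L}\ge\frac{\sin\pi\rho}{2\pi}.
\]

\textbf{(ii)} Disks give equality by Example \ref{ex:disk}. Conversely, if equality holds for $\Omega$, then $F\equiv\sin(\pi\rho)/2\pi$. Fix $t>0$ and put $\tau=\tanh(\ell/2)$. We claim that some maximizing measure of $\Omega_t$ has marginal $ds/L$.

Let $u$ be a smooth function on $\partial\Omega_t$, and move the boundary by $\varepsilon u/k$ along the outer normals, with $\varepsilon>0$ small. The new body is regular, with perimeter $L+\varepsilon\int u\,ds+O(\varepsilon^2)$. Let $\ell_\varepsilon$ be its value of $\ell(\rho)$, and let $\mu_\varepsilon$ be a maximizing measure for it. Part (i) holds for the new body and is an equality for $\Omega_t$, so
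\[
\ell_\varepsilon\ge\ell+\frac{2\tau\varepsilon}{L}\int u\,ds+O(\varepsilon^2).
\]
Using $\mu_\varepsilon$ as a competitor for $\Omega_t$, we also get
\[
\ell_\varepsilon\le\ell+\varepsilon\int\big(u(s_0)w_0+u(s_1)w_1\big)\,d\mu_\varepsilon+O(\varepsilon^2).
\]
A weak limit $\mu$ of the $\mu_\varepsilon$ as $\varepsilon\to0$ is maximizing for $\Omega_t$. By \eqref{eq:support}, $w_0=w_1=\tau$ on its support. Hence $\int u(s_0)\,d\mu\ge\frac1L\int u\,ds$. The marginals of maximizing measures form a compact convex set, and we have shown that no smooth function separates $ds/L$ from it. The claim follows from the Hahn--Banach theorem.

By Lemma \ref{lem:monotone}, this measure is the uniform measure on the chords $(s,s+\rho L)$. So \eqref{eq:support} holds for all of these chords. Their length is constant, and \eqref{eq:first} gives $\alpha_0=\alpha_1=:\alpha(s)$. By \eqref{eq:second} and \eqref{eq:support},
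\[
\frac{d}{ds}(-\cos\alpha)=D_{00}+D_{01}=\sin\alpha\,\Big(\frac{\sin\alpha}{\tau}-k(s)\Big)=0 .
\]
Thus $\alpha$ and $k=\sin\alpha/\tau$ are constant, and $\Omega_t$ is a disk. Letting $t\to0$ shows that $\Omega$ is a disk.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in variable curvature}
We replace the table by a convex body with the same perimeter and no longer chords.

\begin{proposition}\label{prop:dev}
Let $\Omega$ be a Riemannian table with $K\ge\kappa$, where $\kappa\le0$. Parametrize its boundary by arclength, starting from any point $o=\gamma(0)$. There is a convex body $\tilde\Omega\subset M_\kappa$ of the same perimeter, with arclength parametrization $\tilde\gamma$ and chord function $\tilde D$, such that:
\begin{itemize}
\item[(a)] $\tilde D(s,s')\le D(s,s')$ for all $s,s'$, with equality when $s=0$;
\item[(b)] if $\tilde\Omega$ has no corner at $\tilde\gamma(0)$, then $\Omega$ is isometric to $\tilde\Omega$.
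\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $p_j=\gamma(jL/N)$ for $0<j<N$, and choose shortest paths $c_j$ from $o$ to $p_j$. In $M_\kappa$, lay out triangles $\tilde o\tilde p_j\tilde p_{j+1}$ with the same side lengths as $op_jp_{j+1}$, one next to the other around $\tilde o$. By (F2), the angles of the original triangles add up to at most $\pi$ at $o$ and at each $p_j$. By (F3) the same is true in $M_\kappa$. Hence $\tilde o\tilde p_1\dots\tilde p_{N-1}$ is a convex polygon.

Let $i<j$, and take a shortest path from $p_i$ to $p_j$. It crosses $c_{i+1},\dots,c_{j-1}$. By (F2), the first crossing points $y_{i+1},\dots,y_{j-1}$ occur in this order. Put $y_i=p_i$ and $y_j=p_j$. Let $\tilde y_m$ be the point of the segment $\tilde o\tilde p_m$ at distance $d(o,y_m)$ from $\tilde o$. By (F3),
\[
|\tilde p_i\tilde p_j|\le\sum_{m=i}^{j-1}|\tilde y_m\tilde y_{m+1}|\le\sum_{m=i}^{j-1}d(y_m,y_{m+1})=d(p_i,p_j).
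\]

Parametrize the polygon by $[0,L]$, with constant speed on each side, so that it passes through $\tilde p_j$ at time $jL/N$. This map is $1$-Lipschitz. Along a subsequence $N\to\infty$, the maps converge to a $1$-Lipschitz closed curve $\tilde\gamma$ satisfying (a), and the polygons converge to a compact convex set $\tilde\Omega$ bounded by $\tilde\gamma$. Their perimeters tend to $L$. The set $\tilde\Omega$ is not a segment, since its diameter is at most $\max D<L/2$. So it is a convex body of perimeter $L$, and $\tilde\gamma$ must be an arclength parametrization.

(b) Put $r(s)=D(0,s)=\tilde D(0,s)$. The polar angle $\tilde\vartheta(s)$ of $\tilde\gamma(s)$ about $\tilde o$ is monotone and locally Lipschitz on $(0,L)$, with $\tilde\vartheta'=\sqrt{1-r'^2}/\sn_\kappa r$ almost everywhere.

For each $s$, choose a shortest path from $o$ to $\gamma(s)$, with initial angle $\vartheta(s)\in(0,\pi)$. By (F2), $\vartheta$ is strictly increasing. The point $\gamma(s)$ is the image under $\exp_o$ of the vector with polar coordinates $(r(s),\vartheta(s))$. Differentiating this relation gives $1=r'^2+J^2\vartheta'^2$ almost everywhere. Here $J$ is the value at the endpoint of the solution of $y''+Ky=0$, $y(0)=0$, $y'(0)=1$ along the path. A shortest path has no interior conjugate points. So Sturm comparison gives $0\le J\le\sn_\kappa r$, and $J=\sn_\kappa r$ only if $K\equiv\kappa$ along the path. The angle of $\tilde\Omega$ at $\tilde o$ is therefore
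\[
\int_0^L\tilde\vartheta'\,ds=\int_0^L\frac{J}{\sn_\kappa r}\,\vartheta'\,ds\le\int_0^L\vartheta'\,ds\le\pi .
\]

Suppose that this angle is $\pi$. Then $\vartheta$ is an absolutely continuous bijection onto $(0,\pi)$, we have $\vartheta'=\tilde\vartheta'$ almost everywhere, and $K\equiv\kappa$ along the paths in almost every direction. The chosen paths are now all the geodesic chords from $o$. They cover $\Omega$ by (F1), and meet only at $o$ by (F2). Hence $K\equiv\kappa$ on $\Omega$, and polar coordinates give an isometry of $\Omega$ onto $\tilde\Omega$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\Omega$ be a Riemannian table. By (a) and the result for convex bodies,
\[
\ell_\Omega(\rho)\ge\ell_{\tilde\Omega}(\rho)\ge\ell_{\mathcal D}(\rho).
\]
This proves (i). If equality holds, then $\tilde\Omega$ is extremal for every choice of $o$. Unless $\kappa=0$ and $\rho=\frac12$, extremal bodies have no corners, and (b) finishes the proof.

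In the remaining case, $\tilde\Omega$ has constant width $L/\pi$. Suppose that it has a corner at $\tilde\gamma(0)$ for every choice of $o$. Opposite a corner, the boundary of a body of constant width contains a circular arc centered at that corner. By (a), $d(o,\cdot)$ is then constant on some open arc $I_o\subset\partial\Omega$. Uncountably many open arcs cannot be disjoint, so there is a point $y\in I_o\cap I_{o'}$ with $o\ne o'$. By the first variation formula, the shortest paths from $y$ to $o$ and to $o'$ are both normal to $\partial\Omega$ at $y$. By (F1) they coincide, a contradiction. So (b) applies for some $o$.
\end{proof}

\section{Spherical billiards: counterexamples and small tables}\label{sec:sphere}

Inequality \eqref{eq:main} makes sense for convex bodies in the unit sphere $M_1$, and disks give equality. It fails there, although for small tables the answer depends on the arithmetic of $\rho$.

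\begin{theorem}\label{thm:sphere}
Let $\kappa=1$ and $\rho\in(0,\frac12]$.
\begin{itemize}
\item[\textbf{(i)}] Let $0<R<\frac\pi2$. If $\rho=p/q$ in lowest terms with $q$ odd, assume also that $\sin R\sin\pi\rho>\sin\frac{\pi}{2q}$; this holds for $R$ close to $\frac\pi2$. Then \eqref{eq:main} fails for some analytic regular bodies arbitrarily close to the disk of radius $R$.
\item[\textbf{(ii)}] Some non-circular regular body gives equality in \eqref{eq:main}.
\item[\textbf{(iii)}] If $\rho=p/q$ with $q$ odd, there is $L_\rho>0$ such that \eqref{eq:main} holds for all convex bodies of perimeter less than $L_\rho$, with equality only for disks.
\end{itemize}
\end{theorem}

\subsection{Counterexamples}

\begin{proof}[Proof of (i)]
Let $f(\eta)=2\arcsin(\sin R\sin\eta)$ be the chord function of the disk. Write $f_R=\partial f/\partial R$ and $\lambda=f(\delta)/2$. At $\eta=\delta$,
\begin{equation}\label{eq:fder}
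f_R=\frac{2\cos R\sin\delta}{\cos\lambda},\qquad
f''=-\frac{\sin R\cos R}{\cos^2\lambda}\,f_R .
\end{equation}
The number $\liminf_n|\cos n\delta|$ equals $\sin\frac\pi{2q}$ if $\rho$ has odd denominator $q$, and $0$ otherwise. So there is $c<1$ such that $\cos^2\lambda\le c\sin^2n\delta$ for infinitely many $n$. For such an $n$, consider the curve given in polar coordinates by
\[
r=R+\varepsilon\cos n\theta+\varepsilon^2b\cos2n\theta .
\]
Below, $O(1)$ and $O(n)$ denote quantities independent of $\varepsilon$ and $b$, estimated as $n\to\infty$. The terms $O(\varepsilon^3)$ are taken with $n$ fixed.

The chord with endpoints at the angles $\theta\pm\eta$ has length
\begin{multline*}
D=f(\eta)+\varepsilon f_R(\eta)\cos n\eta\cos n\theta\\
+\varepsilon^2\big[B(\eta)+\big(C(\eta)+bf_R(\eta)\cos2n\eta\big)\cos2n\theta\big]+O(\varepsilon^3),
\end{multline*}
where $B$ and $C$ do not depend on $b$, and $B(\delta)=O(1)$. The functions $\eta-\delta$ and $2\sin j\eta\cos j\theta=\sin j(\theta+\eta)-\sin j(\theta-\eta)$ have integral zero for every measure in $\M_\rho$. Hence $\ell\le\max\Phi$, where, for any constant $b'$,
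\begin{multline*}
\Phi=D-f'(\delta)(\eta-\delta)-\varepsilon f_R(\delta)\cot n\delta\,\sin n\eta\cos n\theta\\
-\varepsilon^2b'\sin2n\eta\cos2n\theta .
\end{multline*}
For $\varepsilon=0$, $\Phi$ has a unique and non-degenerate maximum in $\eta$, at $\delta$. Its term of order $\varepsilon$ is $A(\eta)\cos n\theta$, with
\[
A(\delta)=0,\qquad A'(\delta)=-\frac{nf_R(\delta)}{\sin n\delta}+O(1).
\]
From now on all coefficients are evaluated at $\delta$. Uniformly in $\theta$,
\begin{multline*}
\max_\eta\Phi=f+\varepsilon^2\Big[\frac{A'^2\cos^2n\theta}{2|f''|}+B\\
+\big(C+bf_R\cos2n\delta-b'\sin2n\delta\big)\cos2n\theta\Big]+O(\varepsilon^3).
\end{multline*}
Since $\cos2n\delta$ and $\sin2n\delta$ do not both vanish, we can choose $b,b'$ so that the bracket is independent of $\theta$. By \eqref{eq:fder},
\[
\ell\le f+\varepsilon^2\Big[\frac{n^2f_R}{4\sin R\cos R}\cdot\frac{\cos^2\lambda}{\sin^2n\delta}+O(n)\Big]+O(\varepsilon^3).
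\]
The perimeter $L=\int\sqrt{\sin^2r+r'^2}\,d\theta$ satisfies
\[
\frac L{2\pi}=\sin R+\varepsilon^2\,\frac{n^2-\sin^2R}{4\sin R}+O(\varepsilon^3).
\]
So the disk $\mathcal D$ with the same perimeter has
\[
\ell_{\mathcal D}=f+\varepsilon^2\Big[\frac{n^2f_R}{4\sin R\cos R}+O(1)\Big]+O(\varepsilon^3).
\]
Taking first $n$ large and then $\varepsilon$ small gives a regular body with $\ell<\ell_{\mathcal D}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Concavity in $\rho$ gives $\ell(\rho)\ge2\rho\,\ell(\frac12)=2\rho\operatorname{diam}\Omega$. As $\Omega$ tends to a segment of length $a<\pi$, the right side tends to $2\rho a$ and the perimeter tends to $2a$. The disk of perimeter $2a$ has $\ell(\rho)<2\rho a$, since chords are shorter than arcs. So \eqref{eq:main} holds strictly for bodies close to a segment.

In a gnomonic chart containing a body from (i), choose such a thin regular body with non-analytic support function. Interpolate linearly between the two support functions. By continuity, some intermediate body gives equality. It is regular, and its support function is not analytic, so it is not a disk.
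\end{proof}

\subsection{Small tables}

\begin{proof}[Proof of (iii)]
Suppose that there is a sequence of non-circular bodies with $L\to0$ and $\ell\le\ell_{\mathcal D}$. For each body, send a point $o\in\Omega$ to the Steiner point of $\Omega$ in the gnomonic chart centered at $o$. By Brouwer's theorem this map has a fixed point. In the chart centered there, the support function is $h=\varepsilon(1+u)$, where $u$ has no Fourier modes of order $0$ or $\pm1$, and $\varepsilon\to0$ along the sequence.

On $\Omega$, spherical and Euclidean lengths agree up to a factor $1+o(1)$. By \eqref{eq:remainder} and Remark \ref{rem:stability}, $u\to0$ in $H^1$, hence uniformly. Convexity gives $(1+u)^2+u'^2\le\max(1+u)^2$, so also $\|u'\|_\infty\to0$.

By Crofton's formula, $L=\int h(1+h^2)^{-1/2}d\theta$. The integrand is concave in $h>0$, so $L$ is at most the perimeter of the disk $\mathcal D_\varepsilon$ given by $h\equiv\varepsilon$. Hence $\ell\le\ell_{\mathcal D_\varepsilon}$.

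Now use the test chords from the proof of Theorem \ref{thm:flat}. Their spherical length is $\varepsilon\,\Psi(\varepsilon;u_+,u_-,u_+',u_-')$, where $\Psi$ is smooth near $0\in\R^5$ and $\varepsilon\Psi(\varepsilon;0)=\ell_{\mathcal D_\varepsilon}$. Expand $\Psi$ in its last four variables. The linear terms have mean zero. At $\varepsilon=0$ we have $\Psi=\sqrt{X^2+Y^2}$, with $X,Y$ computed for $1+u$, and the quadratic term is $Y^2/(4\sin\delta)$. By Remark \ref{rem:stability}, its mean is at least $c\|u\|_{H^1}^2$, with $c=c(\rho)>0$. Therefore
\[
\ell\ge\ell_{\mathcal D_\varepsilon}+\varepsilon\,\big(c-o(1)\big)\|u\|_{H^1}^2 .
\]
So $u=0$ far enough along the sequence, a contradiction.
\end{proof}

\subsection{Some open questions}
The following problems are not settled here.

\medskip
\noindent\textbf{Question 1.} \emph{For $\rho=p/q$ with $q$ odd, what is the largest admissible $L_\rho$ in Theorem \ref{thm:sphere}?} Part (i) shows that it is at most $2\pi\sin\frac{\pi}{2q}/\sin\pi\rho$.

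\medskip
\noindent\textbf{Question 2.} \emph{Do the inequalities of \cite{BBS} for symplectic and outer length billiards have analogues in constant non-zero curvature?}

\medskip
\noindent\textbf{Question 3.} \emph{Is a non-circular ellipse determined among all planar tables by its perimeter and finitely many values of $\beta$, as the tables of Corollary \ref{cor:two} are?}

\end{document}
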